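# Submodularity of the discriminant under finite free convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite free convolution $\boxplus$ adds real-rooted polynomials of degree $n$ much as ordinary convolution adds independent random variables. In this analogy the logarithm of the discriminant is the entropy. The Stam and entropy power inequalities for two summands are known. We study the three-summand inequality
$$\operatorname{Disc}(p\boxplus q\boxplus r)\operatorname{Disc}(r)\le \operatorname{Disc}(p\boxplus r)\operatorname{Disc}(q\boxplus r).$$

We prove it in every degree, for arbitrary $p$ and $r$, when convolution with $q$ is a Laguerre–Pólya differential operator. We also determine the cases of equality when $r$ has simple roots. The condition on $q$ is automatic for $n\le3$. For $n\ge4$ we have not been able to remove it.

The proof shows that convolution acts doubly stochastically on the root velocities of $r-tr'$. The same fact gives new cases, with one arbitrary polynomial, of a majorisation conjecture of Leake and Ryder. A related identity gives an exact formula for the defect in their largest-root inequality. Their general conjecture is not settled here.

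## 1. Introduction

### 1.1. Sums of three independent variables

Let $X,Y,Z$ be independent random variables, and let $h$ denote entropy. When the terms are finite,
$$h(X+Y+Z)+h(Z)\le h(X+Z)+h(Y+Z).\tag{1}$$
This is due to Kaimanovich and Vershik [5] in the discrete case, and to Madiman [9] for differential entropy. It underlies the entropic Ruzsa and Plünnecke inequalities [6].

Inequality (1) complements the entropy power inequality, since it bounds the entropy of a sum from above. It is proved by applying the data processing inequality to the Markov chain $Y\to Y+Z\to X+Y+Z$. The polynomial version below concerns deterministic root configurations, and that argument does not apply to it directly.

### 1.2. Finite free convolution and the discriminant

Fix $n\ge2$ and write $\partial=d/dz$. Let $\mathcal P_n$ be the set of monic real-rooted polynomials of degree $n$, and $\mathcal P_n^*$ the subset with simple roots. The roots of $P$ are $\lambda_1(P)\ge\dots\ge\lambda_n(P)$, and they form the vector $\lambda(P)$. For a real-rooted polynomial of any positive degree, monic or not, put
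$$\operatorname{Disc}(P):=\prod_{i<j}(\lambda_i(P)-\lambda_j(P))^2.$$
We call $p\in\mathcal P_n$ *trivial* if all its roots coincide.

Each $p\in\mathcal P_n$ can be written as $p=\hat p(\partial)z^n$. Here $\hat p(0)=1$, and the power series $\hat p(s)$ is unique modulo $s^{n+1}$. The *finite free convolution* is
$$p\boxplus r:=\hat p(\partial)r=\hat p(\partial)\hat r(\partial)z^n.$$
It is commutative and associative. Walsh's theorem [12] states that $p\boxplus r\in\mathcal P_n$ for all $p,r\in\mathcal P_n$. Its interpretation in free probability is due to Marcus, Spielman and Srivastava [10, 11].

Since $p'/n=\hat p(\partial)z^{n-1}$, we have
$$\tfrac1n(p\boxplus r)'=(\tfrac1np')\boxplus(\tfrac1nr'),\tag{2}$$
where the convolution on the right is taken in degree $n-1$.

Garza-Vargas, Srivastava and Stier [3] proved the Stam and entropy power inequalities for $\boxplus$, with a multiple of $\log\operatorname{Disc}$ as the entropy. Hashemi and Hyun [4] found the cases of equality for simple roots. The analogue of (1) is
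$$\operatorname{Disc}(p\boxplus q\boxplus r)\operatorname{Disc}(r)\le \operatorname{Disc}(p\boxplus r)\operatorname{Disc}(q\boxplus r).\tag{3}$$
When $q$ is a dilated Hermite polynomial, (3) follows by integrating the monotonicity of Fisher information from [3] along the heat flow. We know of no earlier result for other non-trivial $q$ in general degree.

For three polynomials, Leake and Ryder [7] extended the root bound of [11] by proving
$$\lambda_1(p\boxplus q\boxplus r)+\lambda_1(r)\le\lambda_1(p\boxplus r)+\lambda_1(q\boxplus r).\tag{4}$$
They asked which other three-polynomial inequalities hold. Their main conjecture includes the majorisation
$$\lambda(p\boxplus q\boxplus r)+\lambda(r)\prec\lambda(p\boxplus r)+\lambda(q\boxplus r).\tag{5}$$
Here $x\prec y$ means that $x$ and $y$ have equal sums and that, for each $m$, the sum of the $m$ largest entries of $x$ is at most that of $y$. Equivalently, $x=Jy$ for a doubly stochastic matrix $J$.

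### 1.3. Laguerre–Pólya operators

The *Laguerre–Pólya class* consists of the locally uniform limits of real polynomials with only real roots. Its non-zero members are exactly the functions
$$\varphi(s)=Cs^je^{bs-\tau s^2/2}\prod_k(1-t_ks)e^{t_ks},\tag{6}$$
where $C\neq0$, $b$ and the $t_k$ are real, $j\ge0$ is an integer, $\tau\ge0$ and $\sum t_k^2<\infty$. See [8, Chapter VIII]. By the Pólya–Benz theorem, the operators $\varphi(\partial)$ are precisely the non-zero constant coefficient differential operators that preserve real-rootedness in all degrees. Our proofs use only the form (6).

**Definition 1.1.** $\mathcal L_n\subset\mathcal P_n$ is the set of polynomials $\varphi(\partial)z^n$ with $\varphi$ as in (6) and $\varphi(0)=1$.

The set $\mathcal L_n$ is closed under $\boxplus$. It contains the Hermite polynomial $e^{-\partial^2/2}z^n$ and the polynomials
$$u_t:=z^n-ntz^{n-1},\qquad t\in\mathbb R.$$
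Convolution with $u_t$ is the operator $U_t:=1-t\partial$ of [11].

### 1.4. Motivation and statement of main results

Inequality (3) says that $q$ enlarges the discriminant of $p\boxplus r$ by a factor no greater than the one by which it enlarges the discriminant of $r$. Our main result proves this for Laguerre–Pólya operators, including those that lower the degree.

**Theorem 1.2.** *Let $T=\varphi(\partial)$, with $\varphi$ as in (6) and $j\le n-1$. Then, for all $p,r\in\mathcal P_n$,*
$$\operatorname{Disc}(T(p\boxplus r))\operatorname{Disc}(r)\le\operatorname{Disc}(p\boxplus r)\operatorname{Disc}(Tr).\tag{7}$$
*If $j=0$ and $r\in\mathcal P_n^*$, then equality holds if and only if $p$ is trivial or $\varphi(s)=Ce^{bs}$.*

**Corollary 1.3.**

1. *Inequality (3) holds for $p,q,r\in\mathcal P_n$ whenever $p$ or $q$ lies in $\mathcal L_n$. For $n\le3$ it holds without restriction.*
2. *If $r\in\mathcal P_n^*$, $q_0\in\mathcal P_n$ and $q_1,\dots,q_k\in\mathcal L_n$, then*
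$$\frac{\operatorname{Disc}(q_0\boxplus\dots\boxplus q_k\boxplus r)}{\operatorname{Disc}(r)}\le\prod_{i=0}^k\frac{\operatorname{Disc}(q_i\boxplus r)}{\operatorname{Disc}(r)}.$$
3. *If $j=0$ and $r\in\mathcal P_n$, the sequence $\operatorname{Disc}(T^kr)$, $k\ge0$, is log-concave.*

The proof is based on the motion of the roots of $U_tr$. For $r\in\mathcal P_n^*$ these roots stay simple for all real $t$, by Theorem 3.1. We may therefore define their velocities,
$$\sigma_i(r,t):=\frac{d}{dt}\lambda_i(U_tr),\qquad 1\le i\le n.$$
In section 2.1 we show that the velocities are positive, that their product is $\operatorname{Disc}(r)/\operatorname{Disc}(U_tr)$, and that
$$\sigma(p\boxplus r,t)\prec\sigma(r,t)\qquad\text{for every }p\in\mathcal P_n.$$
Taking products gives (7) for $U_t$, and section 2.2 extends this to general $T$. Integrating in $t$ instead gives the following cases of (5), proved in section 2.3.

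**Theorem 1.4.** *Let $p\in\mathcal P_n$ be arbitrary and let $q=u_t$. Then (5) holds in each of the following cases:*

1. *$r$ is the Hermite polynomial and $t\in\mathbb R$.*
2. *$r$ is the monic Laguerre polynomial with parameter $\alpha>-1$, and $t\ge0$.*

In section 2.4 we write the difference of the two sides of (4) as an explicit sum of non-negative terms (Theorem 2.4). Section 2.5 gives examples, one of which lies outside the scope of Corollary 1.3.

All of these results use a doubly stochastic matrix which transports residues, constructed in section 3. This matrix is the Jacobian of the map $\lambda(r)\mapsto\lambda(p\boxplus r)$, and it is not new. Its action on score vectors is central to [3], and its strict positivity is proved in [4]. A related transport of residues at critical points appears in OpenAI's solution to Problem 4 of [1]. What we add is its application at the polynomial $U_tr$ to the velocity vector, together with the commutation identity of section 2.4.

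## 2. Submodularity

For $P\in\mathcal P_n^*$ and a real polynomial $f$ of degree at most $n-1$, define $\rho_P(f)\in\mathbb R^n$ by
$$\frac{f(z)}{P(z)}=\sum_{i=1}^n\frac{\rho_P(f)_i}{z-\lambda_i(P)},\qquad\text{that is,}\qquad\rho_P(f)_i=\frac{f(\lambda_i(P))}{P'(\lambda_i(P))}.$$
These are the coordinates of $f$ in the basis $P/(z-\lambda_i(P))$. Their sum is the coefficient of $z^{n-1}$ in $f$.

Theorem 3.1 states that $p\boxplus P\in\mathcal P_n^*$ for every $p\in\mathcal P_n$, and that
$$\rho_{p\boxplus P}(\hat p(\partial)f)=J(p,P)\,\rho_P(f)\tag{8}$$
for a doubly stochastic matrix $J(p,P)$ independent of $f$. All its entries are positive when $p$ is non-trivial. The proof of that theorem does not use the present section.

### 2.1. The root velocities

**Lemma 2.1.** *Let $r\in\mathcal P_n^*$, $t\ne0$ and $b:=U_tr$. Write $r_k:=\lambda_k(r)$, $b_i:=\lambda_i(b)$ and $G:=r'/r$. Then:*

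1. *$\sigma(r,t)=\rho_b(r')$, and its entries sum to $n$.*
2. *$G(b_i)=1/t$ and $\sigma_i(r,t)=-1/(t^2G'(b_i))>0$ for all $i$.*
3. *The entries of $\sigma(r,t)$ are not all equal.*
4. *$\prod_i\sigma_i(r,t)=\operatorname{Disc}(r)/\operatorname{Disc}(b)$.*

*Proof.* For (1), differentiate $r(b_i)-tr'(b_i)=0$ with respect to $t$. This gives $\sigma_i=r'(b_i)/b'(b_i)$. The leading coefficient of $r'$ is $n$, which gives the sum.

For (2), no $r_k$ is a root of $b$, because $b(r_k)=-tr'(r_k)\ne0$. From $b=r(1-tG)$ we obtain
$$G(b_i)=1/t,\qquad b'(b_i)=-t\,r(b_i)G'(b_i),\qquad r'(b_i)=r(b_i)/t.$$
The formula for $\sigma_i$ follows from (1). It is positive since $-G'(z)=\sum_k(z-r_k)^{-2}$.

For (3), suppose $t>0$. On $(r_1,\infty)$ the function $G$ decreases from $+\infty$ to $0$, so $b_1>r_1$. The numbers $x_k:=1/(b_1-r_k)$ are then positive, and (2) gives
$$\sigma_1=\frac{(\sum_kx_k)^2}{\sum_kx_k^2}>1.$$
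The mean of the entries is $1$, so they are not all equal. For $t<0$ the same argument applies to $b_n<r_n$.

For (4), let $y_1,\dots,y_{n-1}$ be the roots of $r'$. Since $n(n-1)$ is even, every $P\in\mathcal P_n$ satisfies
$$\prod_{i=1}^nr'(\lambda_i(P))=n^n\prod_{l=1}^{n-1}P(y_l).$$
We have $b(y_l)=r(y_l)$ for all $l$. Hence
$$\prod_ir'(b_i)=\prod_kr'(r_k)=(-1)^{n(n-1)/2}\operatorname{Disc}(r).$$
Divide by $\prod_ib'(b_i)=(-1)^{n(n-1)/2}\operatorname{Disc}(b)$ and use (1). ∎

**Lemma 2.2.** *For $p\in\mathcal P_n$, $r\in\mathcal P_n^*$ and $t\neq0$,*
$$\sigma(p\boxplus r,t)=J(p,U_tr)\,\sigma(r,t).$$
*In particular $\sigma(p\boxplus r,t)\prec\sigma(r,t)$.*

*Proof.* Constant coefficient operators commute, so $p\boxplus U_tr=U_t(p\boxplus r)$ and $\hat p(\partial)r'=(p\boxplus r)'$. Apply (8) with $P=U_tr$ and $f=r'$, and use Lemma 2.1(1) on both sides. ∎

### 2.2. The discriminant

*Proof of Theorem 1.2.* If $r$ has a repeated root, the left side of (7) vanishes. We therefore assume $r\in\mathcal P_n^*$, and we normalise $C=1$. Put
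$$\Gamma_T(r):=\frac{\operatorname{Disc}(Tr)}{\operatorname{Disc}(r)}.$$
Then (7) reads
$$\Gamma_T(p\boxplus r)\le\Gamma_T(r).\tag{9}$$
Every operator below preserves simplicity of roots, by Theorem 3.1 or by Rolle's theorem. Thus all the ratios are positive, and
$$\Gamma_{T_2T_1}(r)=\Gamma_{T_2}(T_1r)\,\Gamma_{T_1}(r).\tag{10}$$
We prove the following in turn.

- (a) Inequality (9) holds for $T=U_t$, $t\neq0$, and is strict if $p$ is non-trivial.
- (b) It holds whenever $j=0$.
- (c) It holds whenever $j\le n-1$.
- (d) It is strict for $T=e^{-\tau\partial^2/2}$, $\tau>0$, if $p$ is non-trivial.
- (e) The cases of equality are as stated.

For (a), write $\sigma:=\sigma(r,t)$ and $J:=J(p,U_tr)$. The rows of $J$ are probability vectors and the logarithm is concave. The columns of $J$ also sum to $1$. Therefore
$$\sum_i\log(J\sigma)_i\ge\sum_{i,k}J_{ik}\log\sigma_k=\sum_k\log\sigma_k.$$
By Lemmas 2.1(4) and 2.2, the left side is $-\log\Gamma_{U_t}(p\boxplus r)$ and the right side is $-\log\Gamma_{U_t}(r)$. If $p$ is non-trivial, all entries of $J$ are positive. The inequality is then strict, by Lemma 2.1(3).

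For (b), we have $U_t(p\boxplus r)=p\boxplus U_tr$. So (a), (10) and induction give (9) for every finite product of operators $U_t$. Now truncate the product in (6), and use
$$e^{bs}=\lim_{N\to\infty}\Big(1+\frac{bs}N\Big)^N,\qquad e^{-\tau s^2/2}=\lim_{N\to\infty}\Big(1-\frac{\tau s^2}{2N}\Big)^N.$$
This exhibits $\varphi$ as a coefficientwise limit of finite products $\varphi_N$ of factors $1-ts$ with $t$ real. For each $P\in\mathcal P_n$, the monic polynomials $\varphi_N(\partial)P$ converge to $\varphi(\partial)P$. The discriminant is continuous on $\mathcal P_n$, so (9) passes to the limit.

For (c), let $t\to+\infty$. For $P\in\mathcal P_n$, $n-1$ of the roots of $U_tP$ converge to the roots of $P'$. The sum of all the roots is $nt+O(1)$, so the remaining root is $nt+O(1)$. Hence
$$(nt)^{-2(n-1)}\operatorname{Disc}(U_tP)\to\operatorname{Disc}(P').$$
Thus (a) gives (9) for $T=\partial$, in every degree at least $2$. By (2) and (10), we may iterate in degrees $n,n-1,\dots,n-j+1$ to obtain (9) for $\partial^j$. Finally write $T=\partial^jT_0$, with $T_0$ as in (b), and use (10) once more.

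For (d), we use the score argument of [3, 4]. Put $r_\theta:=e^{-\theta\partial^2/2}r$. Differentiating $r_\theta(\lambda_i)=0$ shows that its roots $\lambda_i$ move with velocities
$$v_i=\tfrac12\rho_{r_\theta}(r_\theta'')_i=\sum_{k\ne i}\frac1{\lambda_i-\lambda_k}.$$
Consequently
$$\frac d{d\theta}\log\operatorname{Disc}(r_\theta)=2\sum_iv_i^2.$$
By (8), the corresponding velocity vector for $p\boxplus r_\theta$ is $Jv$, where $J=J(p,r_\theta)$. The vector $v$ is not constant, since $v_1>0>v_n$. As $J$ is doubly stochastic with positive entries, strict convexity gives $\sum_i(Jv)_i^2<\sum_iv_i^2$. Integrating over $\theta\in[0,\tau]$ proves (d).

For (e), both a trivial $p$ and the operator $e^{b\partial}$ act by translation, and so they give equality. Suppose instead that $p$ is non-trivial, $j=0$, and $\varphi$ is not an exponential. By (6) we can write $T=T_2T_1$, where $T_2$ is as in (b) and $T_1$ is as in (a) or (d). Then (10) shows that (9) is strict. ∎

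*Proof of Corollary 1.3.* If $q=\varphi(\partial)z^n\in\mathcal L_n$, then $q\boxplus P=\varphi(\partial)P$ for $P\in\mathcal P_n$. So (7) is (3), which is symmetric in $p$ and $q$. Examples 1 and 2 below show that $\mathcal L_n=\mathcal P_n$ for $n\le3$. This proves (1).

For (2), apply (3) with $q=q_k$ and $p=q_0\boxplus\dots\boxplus q_{k-1}$, and induct on $k$.

For (3), normalise $\varphi(0)=1$. Apply (7) with $p=Tz^n$, and with $T^kr$ in place of $r$. ∎

### 2.3. Sums of roots

**Lemma 2.3.** *Let $r\in\mathcal P_n^*$ and $t>0$. Suppose that*
$$\sigma_1(r,\theta)\ge\dots\ge\sigma_n(r,\theta)\qquad\text{for all }\theta\in(0,t).$$
*Then, for every $p\in\mathcal P_n$ and every $I\subset\{1,\dots,n\}$ with $|I|=m$,*
$$\sum_{i\in I}\big(\lambda_i(U_t(p\boxplus r))-\lambda_i(p\boxplus r)\big)\le\sum_{i=1}^m\big(\lambda_i(U_tr)-\lambda_i(r)\big).$$
*In particular (5) holds with $q=u_t$.*

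*Proof.* Lemma 2.2 and the assumed ordering give
$$\sum_{i\in I}\sigma_i(p\boxplus r,\theta)\le\sum_{i=1}^m\sigma_i(r,\theta).$$
Integrate over $\theta\in(0,t)$. The choices $I=\{1,\dots,m\}$ give the inequalities of (5). For $m=n$ both sides equal $nt$. ∎

*Proof of Theorem 1.4.* The case $t=0$ is an identity. For $t>0$ we check the assumption of Lemma 2.3. Fix $\theta>0$ and put $b_i:=\lambda_i(U_\theta r)$. Since $-G'=G^2-r''/r$, Lemma 2.1(2) gives
$$\frac1{\sigma_i(r,\theta)}=1-\theta^2\frac{r''(b_i)}{r(b_i)},\qquad\frac{r'(b_i)}{r(b_i)}=\frac1\theta.$$

The Hermite polynomial satisfies $r''-zr'+nr=0$. Therefore
$$\frac1{\sigma_i(r,\theta)}=1+n\theta^2-\theta b_i.$$
This is positive, and it increases with $i$.

The Laguerre polynomial satisfies $zr''+(\alpha+1-z)r'+nr=0$. Its roots are simple and positive, so $G<0$ on $(-\infty,0]$ and every $b_i$ is positive. Therefore
$$\frac1{\sigma_i(r,\theta)}=1-\theta+\frac{\theta(\alpha+1+n\theta)}{b_i}.$$
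This too is positive and increases with $i$.

It remains to treat the Hermite polynomial with $t<0$. The reflection $P(z)\mapsto(-1)^nP(-z)$ respects $\boxplus$, fixes the Hermite polynomial, and exchanges $u_t$ and $u_{-t}$. It negates and reverses each root vector, and so it preserves (5). ∎

### 2.4. The largest root

**Theorem 2.4.** *Let $r\in\mathcal P_n^*$, and let $p,q\in\mathcal P_n$ be non-trivial. Put $a:=p\boxplus r$, $b:=q\boxplus r$ and $d:=p\boxplus q\boxplus r$. Then*
$$J:=J(q,a)J(p,r)=J(p,b)J(q,r).$$
*For $k,l\in\{1,\dots,n\}$, define the positive probability vectors*
$$\pi_i:=\frac{J(q,a)_{li}\,J(p,r)_{ik}}{J_{lk}},\qquad\pi_i':=\frac{J(p,b)_{li}\,J(q,r)_{ik}}{J_{lk}}.$$
*They satisfy*
$$\lambda_l(d)+\lambda_k(r)=\sum_i\pi_i\lambda_i(a)+\sum_i\pi_i'\lambda_i(b).\tag{11}$$
*In particular, for $k=l=1$,*
$$\lambda_1(a)+\lambda_1(b)-\lambda_1(d)-\lambda_1(r)=\sum_{i\ge2}\pi_i\big(\lambda_1(a)-\lambda_i(a)\big)+\sum_{i\ge2}\pi_i'\big(\lambda_1(b)-\lambda_i(b)\big)>0.$$

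*Proof.* Let $V$ be the space of real polynomials of degree at most $n-1$. For $f\in V$, let $\ell(f)$ be its coefficient of $z^{n-1}$. For $P\in\mathcal P_n^*$, define $X_P:V\to V$ by
$$X_Pf:=zf-\ell(f)P.$$
The polynomial $P/(z-\lambda_i(P))$ is an eigenvector with eigenvalue $\lambda_i(P)$. So in the coordinates $\rho_P$, the operator $X_P$ is the diagonal matrix $\Lambda_P$ of roots.

Put $A:=\hat p(\partial)$ and $B:=\hat q(\partial)$. We have $A(zf)=zAf+\hat p'(\partial)f$ and $\ell(Af)=\ell(f)$. Hence
$$X_{p\boxplus P}A-AX_P=-\hat p'(\partial)\qquad\text{on }V.$$
The right side does not depend on $P$, and it commutes with $B$. Taking $P=b$ and $P=r$ gives
$$(X_dA-AX_b)B=B(X_aA-AX_r).$$

Now use the coordinates $\rho_r$ on the source and $\rho_d$ on the target. By (8), the identity $BA=AB$ becomes the equality of the two expressions for $J$. The last display becomes
$$\Lambda_dJ+J\Lambda_r=J(q,a)\,\Lambda_a\,J(p,r)+J(p,b)\,\Lambda_b\,J(q,r).$$
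Its $(l,k)$ entry, divided by $J_{lk}>0$, is (11). The final inequality is strict because $a$ and $b$ have simple roots. ∎

### 2.5. Examples

**Example 1.** Take $n=2$. Every member of $\mathcal P_2$ is a translate of $z^2-\tau=e^{-\tau\partial^2/2}z^2$ with $\tau\ge0$. So $\mathcal L_2=\mathcal P_2$, and the discriminant is additive under $\boxplus$. The right side of (3) exceeds the left by exactly $\operatorname{Disc}(p)\operatorname{Disc}(q)$.

**Example 2.** Take $n=3$. Every member of $\mathcal P_3$ is a translate of $z^3-3vz-\kappa$ with $\kappa^2\le4v^3$. Let $t$ be the real cube root of $\kappa/2$, and put $\tau:=v-t^2\ge0$. For $\varphi(s)=e^{-\tau s^2/2}(1-ts)e^{ts}$ we have
$$\varphi(\partial)z^3=z^3-3(\tau+t^2)z-2t^3=z^3-3vz-\kappa.$$
So $\mathcal L_3=\mathcal P_3$.

**Example 3.** Take $n=4$ and $q=(z^2-1)^2$. Then $\hat q(s)=1-s^2/6+s^4/24$, and the coefficient of $s^4$ in $\log\hat q$ is $1/36$. For a function (6) with $\varphi(0)=1$, that coefficient is $-\frac14\sum_kt_k^4\le0$. So $q\notin\mathcal L_4$, and Corollary 1.3 does not decide (3) when $p=q=(z^2-1)^2$.

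**Example 4.** Inequality (4) does not extend to submodularity in the dilation parameters of $p$ and $q$. Take $r=z^3-3z-1$, and dilate the roots of $u_{-1}$ by $s$ and by $t$ to obtain $p=u_{-s}$ and $q=u_{-t}$. With $x=1/s$ and $y=1/t$, the roots of $p\boxplus q\boxplus r$ solve
$$6z+3(x+y)(z^2-1)+xy(z^3-3z-1)=0.$$
For small $x,y>0$, two of the roots are large and negative. The largest root is therefore the one near $0$. By the implicit function theorem it is analytic in $(x,y)$, with expansion
$$\tfrac12(x+y)+\tfrac16xy+O\big((|x|+|y|)^3\big).$$
Hence $\partial_s\partial_t\,\lambda_1(u_{-s}\boxplus u_{-t}\boxplus r)>0$ for all large $s$ and $t$.

## 3. The behaviour of residues under convolution

We now prove the transport statement used in section 2.

**Theorem 3.1.** *Let $p\in\mathcal P_n$, $P\in\mathcal P_n^*$ and $Q:=p\boxplus P$. Then:*

1. *$Q\in\mathcal P_n^*$.*
2. *There is a unique matrix $J(p,P)$ satisfying (8), and it is doubly stochastic.*
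3. *If $p$ is non-trivial, every entry of $J(p,P)$ is positive.*

*Proof.* Put $e_k:=P/(z-\lambda_k(P))$ and $E_k:=\hat p(\partial)e_k$. Each $E_k$ is monic of degree $n-1$. The operator $\hat p(\partial)$ is invertible on polynomials of degree at most $n-1$, so the $E_k$ form a basis of that space. We begin with the following claim:

- (∗) Every pole of $g_k:=E_k/Q$ is simple and has a positive residue.

For real $x$, the polynomial $P-xe_k=(z-\lambda_k(P)-x)e_k$ lies in $\mathcal P_n$. By Walsh's theorem, so does $Q-xE_k$. Thus $g_k$ takes no non-zero real value in the open upper half-plane. It is holomorphic and non-constant there, so by the open mapping theorem it omits $0$ as well.

The imaginary part of $g_k$ therefore has constant sign in the upper half-plane. That sign is negative, since $g_k(z)\sim1/z$ at infinity. Near a pole $\zeta$, which is real, we have $g_k(z)\sim c(z-\zeta)^{-m}$ with $c\neq0$ real. This is compatible with a negative imaginary part only if $m=1$ and $c>0$. So (∗) holds.

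For (1), suppose $\zeta$ is a repeated root of $Q$. By (∗), every $E_k$ vanishes at $\zeta$. This is impossible, because their span contains the constant $1$.

For (2), $\rho_P(e_k)$ is the $k$th unit vector. So (8) holds exactly when
$$J(p,P)_{ik}=\rho_Q(E_k)_i=\frac{E_k(\lambda_i(Q))}{Q'(\lambda_i(Q))}.$$
These entries are non-negative by (∗). Each column sums to $1$ because $E_k$ is monic. Each row sums to $1$ because $\sum_ke_k=P'$, and hence $\sum_kE_k=Q'$.

Part (3) is proved in the appendix. ∎

## 4. Appendix

### 4.1. Strict positivity of $J(p,P)$

Theorem 3.1(3) is due to Hashemi and Hyun [4]. Inequality (7), Corollary 1.3 and Theorem 1.4 do not depend on it. We include a short derivation from a result of Fujie [2, Propositions 3.6 and 3.8]:

> If $f,g\in\mathcal P_n$ and $\zeta$ is a repeated root of $f\boxplus g$, then $\zeta=\alpha+\beta$, where $\alpha$ is a root of $f$, $\beta$ is a root of $g$, and their multiplicities sum to at least $n+2$.

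Keep the notation of section 3, and suppose that $J(p,P)_{ik}=0$. Then $E_k$ vanishes at $\zeta:=\lambda_i(Q)$.

The polynomial $E_k$ is the convolution of $p'/n$ and $e_k$ in degree $n-1$. Its roots are simple, by Theorem 3.1(1) if $n\ge3$ and trivially if $n=2$. We may therefore put $x:=Q'(\zeta)/E_k'(\zeta)$. Then $\zeta$ is a repeated root of
$$Q-xE_k=p\boxplus(P-xe_k).$$
No root of $P-xe_k$ has multiplicity greater than $2$. By Fujie's result, $p$ has a root of multiplicity $n$, and so $p$ is trivial. ∎
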